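\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\bM}{\mathbf{M}}

\begin{document}

\title[Stability of weak QHD shock profiles: a short proof]{A short proof of the spectral stability of weak dispersive shock profiles for quantum hydrodynamics with nonlinear viscosity}
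\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Folino, Plaza and Zhelyazov that weak shock profiles of one-dimensional quantum hydrodynamics, with Bohm potential and nonlinear viscosity, are spectrally stable. It rests on one energy identity with a steep scalar weight, whose coercivity is read off from a $2\times2$ determinant. The argument covers the isothermal case and the whole subsonic range of shock speeds, which is optimal. This confirms a conjecture of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A viscous quantum fluid on the line, with density $\rho>0$ and velocity $u$, can be modeled by the quantum hydrodynamics (QHD) system
\begin{equation}\label{QHD}
\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
(\rho u)_t+(\rho u^2+\rho^\gamma)_x&=\epsilon\mu\rho\Big(\frac{(\rho u)_x}{\rho}\Big)_x+\epsilon^2k^2\rho\Big(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x,
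\end{aligned}
\end{equation}
where $\gamma\ge1$ and $\epsilon,\mu,k>0$. The third order term is due to the Bohm potential, and the viscosity is that of superfluid theory \cite{Kh}. The sound speed is $c(\rho)=\sqrt{\gamma\rho^{\gamma-1}}$. A \emph{dispersive shock profile} is a traveling wave $(R,U)((x-st)/\epsilon)$ whose limits $(R^\pm,U^\pm)$ and speed $s$ form a Lax shock of the inviscid system.

The energy method for weak viscous shocks goes back to Matsumura and Nishihara \cite{MN} and to Goodman \cite{Go}. Humpherys and Zumbrun \cite{HZ} used it to prove spectral stability for symmetric hyperbolic--parabolic systems. For classical fluids with capillarity, spectral stability of weak profiles is studied in \cite{Hu,FLP}, and nonlinear stability in \cite{HKKL}. Those works do not cover \eqref{QHD}, whose viscosity is not Galilean invariant and does not conserve momentum.

For \eqref{QHD}, Lattanzio and Zhelyazov constructed profiles \cite{LZa}, located the essential spectrum and gave numerical evidence of stability \cite{LZb}. Folino, Plaza and Zhelyazov, after treating a linear viscosity in \cite{FPZa}, proved in \cite[Theorem 4.6]{FPZ} that weak profiles of \eqref{QHD} are spectrally stable if $\gamma>1$ and
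\begin{equation}\label{old}
0<s<\kappa(\gamma)\,c(R^-),\qquad
\kappa(\gamma)=\begin{cases}\frac12\big(5-\sqrt{7-2\gamma}\,\big),&\gamma\le3,\\ 2,&\gamma>3.\end{cases}
\end{equation}
They conjectured that $\kappa(\gamma)$, which is less than $2$ for $\gamma<3$, can always be replaced by $2$ \cite[Remark 4.7]{FPZ}. Our aim is a simpler proof of their theorem, and the proof we give also settles the conjecture. Let $\cL$ be the linearization about the profile, acting in $L^2\times L^2$. The result is as follows (see Theorem \ref{main} for the precise form).

\begin{mtheorem}
Let $\gamma\ge1$, $\epsilon,\mu,k>0$, $R^->0$ and $0<s<2c(R^-)$. For every dispersive shock profile with speed $s$, left density $R^-$ and sufficiently small amplitude,
\[
\sigma(\cL)\subset\{\lambda\in\C:\Re\lambda<0\}\cup\{0\}.
\]
\end{mtheorem}

Let us explain where the simplification comes from. The proof in \cite{FPZ} changes the unknowns and uses an energy with a particular weight, which varies at the same rate as the profile. Every term of size $|R'|$ then matters. The signs of these terms are computed in three lemmas and an appendix, and one of them forces \eqref{old}. We keep the integrated system in symmetric form and use the weight
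\[
\omega=1+\e^{-1/2}(R^--R),\qquad \e=R^--R^+.
\]
It is close to $1$, but $\omega'$ is much larger than $|R'|$. The term produced by $\omega'$ controls the localized errors in every direction except that of the shock characteristic, where genuine nonlinearity gives the right sign. So the error terms need only be bounded, not computed. We also obtain the profile estimates from a Riccati equation instead of a slow manifold.

The devices we use have precedents. Integrated variables and weights that increase across the shock are due to \cite{Go,MN}; see also \cite{HZ}. Weights whose variation is large compared with the shock strength come from the $a$-contraction method of Kang and Vasseur \cite{KV}, and in \cite{HKKL} such a weight also controls a capillary term. Apart from its weight, our energy is the one found in \cite{FPZ}. What is new is the observation that this combination removes both the coefficient computations and the restriction \eqref{old}. No result of \cite{FPZ,LZa,LZb} is assumed. Besides elementary ODE theory, we only quote the standard Fredholm criterion stated in Section \ref{secess}.

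\subsection*{Plan of the paper}
Section \ref{secprof} constructs the weak profiles and bounds their derivatives. Section \ref{secprob} introduces the linearized operator, the integrated variables and the weight. Section \ref{secstab} proves the theorem, and Section \ref{secdisc} lists some extensions and questions.

\subsection*{Notations}
Function spaces and integrals are over $\R$. A bar denotes complex conjugation and $Z^*=\bar Z^\top$. The letter $C$, the constants in $O(\cdot)$ and the meaning of ``$\e$ small'' depend only on $\gamma,\mu,k,R^-,s$. We put $\nu=k^2/2$ and $\Omega=\{\lambda\in\C:\Re\lambda\ge0,\ \lambda\ne0\}$.

\section{Weak dispersive shock profiles}\label{secprof}

\subsection{Conservation form and Lax shocks}
Rescaling $x$ and $t$, we may take $\epsilon=1$. Let $h$ be the enthalpy, so that $\rho h'(\rho)=c(\rho)^2$. Then \eqref{QHD} reads
\begin{equation}\label{cons}
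\begin{aligned}
\rho_t+(\rho u)_x&=0,\\
u_t+\big(\tfrac12u^2+h(\rho)\big)_x&=\mu\Big(\frac{(\rho u)_x}{\rho}\Big)_x+k^2\Big(\frac{(\sqrt\rho)_{xx}}{\sqrt\rho}\Big)_x.
\end{aligned}
\end{equation}
Its inviscid part has characteristic speeds $u\mp c(\rho)$ and Rankine--Hugoniot conditions
\[
R^-(s-U^-)=R^+(s-U^+)=:A,\qquad G(R^-)=G(R^+),
\]
where $G(R):=h(R)+A^2/(2R^2)$. The Lax inequalities for a $2$-shock, $U^++c(R^+)<s<U^-+c(R^-)$, say that $R^+c(R^+)<A<R^-c(R^-)$. Since $Rc(R)$ is increasing, they give
\begin{equation}\label{A}
\e:=R^--R^+>0,\qquad A=R^-c(R^-)+O(\e).
\end{equation}
In the same way, a Lax $1$-shock has $R^-<R^+$.

\subsection{The profile equation}
From now on $x$ stands for $x-st$, and $'=d/dx$. A profile is a smooth stationary solution $(R,U)$ in this frame, with $R>0$, which tends to $(R^\pm,U^\pm)$ as $x\to\pm\infty$ while its derivatives tend to zero. Integrating \eqref{cons} once, we get $U=s-A/R$ and
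\[
G(R)-G(R^-)=\mu s\,\frac{R'}{R}+k^2\,\frac{(\sqrt R)''}{\sqrt R}.
\]
In terms of $a=\sqrt R$ and $b=\mu s>0$, this is the Fisher--KPP traveling wave equation
\begin{equation}\label{kpp}
k^2a''+2ba'+f(a)=0,\qquad f(a):=a\big(G(R^-)-G(a^2)\big).
\end{equation}
The function $R^3G'(R)=R^2c(R)^2-A^2$ is increasing, and $G(R^-)=G(R^+)$. Hence $f$ has simple zeros at $a^\pm=\sqrt{R^\pm}$, is positive between them, and is negative elsewhere on $(0,\infty)$.

Multiplying \eqref{kpp} by $a'$ and integrating gives $2b\int(a')^2dx=\int_{a^+}^{a^-}f(a)\,da$, so $R^+<R^-$. Thus, for $s>0$, \emph{only $2$-shocks can have profiles}, and we consider only these.

\subsection{Monotonicity}

\begin{proposition}\label{profile}
Let $s>0$. If $\e$ is small, a profile exists, is unique up to translation, and satisfies
\begin{equation}\label{Rest}
-C\e^2\le R'<0,\qquad |R''|\le C\e|R'|.
\end{equation}
\end{proposition}

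\begin{proof}
On $[a^+,a^-]$ we have $|f''|\le C$, and $f$ vanishes at both ends. Hence $|f'|\le C_0\e$ and $f\le C\e^2$ there. Put $\delta=C_0\e/b$, so that $|f'|\le b\delta$, and take $\e$ so small that $k^2\delta<b$.

As $f'(a^-)<0$, the point $(a^-,0)$ is a saddle of \eqref{kpp}. Its positive eigenvalue solves $k^2z_0^2+2bz_0=-f'(a^-)$, so $z_0<\delta$. Follow the branch of the unstable manifold that leaves with $a'<0$, and put $z=a''/a'$. Then $z\to z_0$ as $x\to-\infty$. Let $(-\infty,x_0)$ be the largest interval on which $a>a^+$, $a'<0$ and $|z|<\delta$. There, \eqref{kpp} and its derivative give
\begin{equation}\label{ric}
b|a'|\le f(a)\le3b|a'|,\qquad k^2z'=-k^2z^2-2bz-f'(a).
\end{equation}

Suppose that $x_0<\infty$. Since $z=(\log|a'|)'$ is bounded, $a'(x_0)\ne0$. Hence $f(a(x_0))>0$ and $a(x_0)>a^+$. So $z(x_0)=\pm\delta$. But \eqref{ric} gives $z'<0$ when $z=\delta$ and $z'>0$ when $z=-\delta$, a contradiction.

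Therefore $x_0=\infty$, and $a$ decreases to a limit. By \eqref{ric}, $f(a(x))$ is integrable, so the limit is $a^+$. Moreover $a'\to0$, $|a'|\le f(a)/b\le C\e^2$ and $|a''|\le\delta|a'|$. This gives a profile $R=a^2$ satisfying \eqref{Rest}. Its higher derivatives tend to zero at infinity by \eqref{kpp}.

On the other branch of the unstable manifold $a'$ stays positive, because at a first zero of $a'$ we would have $k^2a''=-f(a)>0$. That branch cannot tend to $a^+$, which proves uniqueness.
\end{proof}

\section{The stability problem}\label{secprob}

We now assume that $0<s<2c(R^-)$ and that $\e$ is small. We write $c$ and $h'$ for $c(R)$ and $h'(R)$. By \eqref{A}, $U=s-c(R^-)+O(\e)$, so every state on the profile is subsonic:
\begin{equation}\label{sub}
c^2-U^2=s\big(2c(R^-)-s\big)+O(\e)>0.
\end{equation}

\subsection{The linearized operator}
Let $(\rho,u)$ now denote a perturbation of $(R,U)$, and put
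\[
m=U\rho+Ru,\qquad \eta=\rho/R.
\]
Since $(RU)'=sR'$, the linearizations of the viscous term $(\rho u)_x/\rho$ and of the Bohm term $(\sqrt\rho)_{xx}/\sqrt\rho$ in \eqref{cons} are, respectively,
\[
\frac{m'-sR'\eta}{R}\qquad\text{and}\qquad \frac{(a\eta)''-a''\eta}{2a}=\frac{(R\eta')'}{2R}.
\]
The linearized operator of \cite{LZb,FPZ} can therefore be written as
\begin{equation}\label{L}
\cL\begin{pmatrix}\rho\\u\end{pmatrix}=\begin{pmatrix}s\rho-m\\ j\end{pmatrix}',\qquad
\begin{aligned}
j&:=(s-U)u-h'\rho+\frac{q'-\mu sR'\eta}{R},\\
q&:=\mu m+\nu R\eta'.
\end{aligned}
\end{equation}
We let it act in $L^2\times L^2$, with domain $\cD=\{(\rho,u)\in H^2\times H^1: q,j\in H^1\}$. This is the closure of the operator defined on $H^3\times H^2$ in \cite{FPZ}; see Remark \ref{domain}.

\begin{definition}
The profile is \emph{spectrally stable} if $\sigma(\cL)\cap\Omega=\emptyset$.
\end{definition}

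\subsection{Integrated variables}
Let $(\rho,u)\in\cD$ be an eigenfunction with eigenvalue $\lambda\ne0$, and define
\[
Z=(\phi,\psi)^\top:=\lambda^{-1}(s\rho-m,\ j)^\top\in H^1\times H^1.
\]
By \eqref{L}, $Z'=(\rho,u)^\top$, and the definition of $Z$ becomes
\begin{equation}\label{int}
\lambda Z-(s-\bJ)Z'=\frac{q'-\mu sR'\eta}{R}\begin{pmatrix}0\\1\end{pmatrix},\qquad
\bJ:=\begin{pmatrix}U&R\\h'&U\end{pmatrix}.
\end{equation}
The Hessian $\bE$ of the inviscid energy symmetrizes this system:
\[
\bE:=\begin{pmatrix}h'&U\\U&R\end{pmatrix},\qquad
\bF:=\bE(s-\bJ)=\begin{pmatrix}h'(s-2U)&U(s-U)-c^2\\U(s-U)-c^2&R(s-2U)\end{pmatrix}.
\]
Since $\det\bE=c^2-U^2$, \eqref{sub} shows that $\bE$ is positive definite.

\subsection{The weight}
Set $K=\e^{-1/2}$ and $\omega=1+K(R^--R)$. By Proposition \ref{profile},
\begin{equation}\label{w}
1\le\omega\le1+\sqrt\e,\qquad \omega'=K|R'|\le C\e^{3/2},\qquad|\omega''|\le C|R'|.
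\end{equation}

\begin{lemma}\label{matrix}
If $\e$ is small, then $(\omega\bF)'\ge C^{-1}|R'|\,I$ on $\R$.
\end{lemma}

\begin{proof}
Substituting $U=s-A/R$, regard $\bF$ as a smooth function of $(R,A)$. Let a dot denote $\partial/\partial R$, and a subscript $0$ the value at $(R^-,R^-c(R^-))$. By \eqref{A} and \eqref{w},
\begin{equation}\label{wF}
(\omega\bF)'=|R'|\big(K\bF-\omega\dot\bF\big)=|R'|\big(K\bF_0-\dot\bF_0+O(\sqrt\e)\big).
\end{equation}
Now
\[
\det\bF=\det\bE\,\det(s-\bJ)=\frac{c^2-U^2}{R^2}\,\big(A^2-R^2c^2\big).
\]
At the base point the first factor is positive, while the second vanishes and has negative $R$-derivative. Thus $\det\bF_0=0$ and $(\partial_R\det\bF)_0<0$. Moreover $(s-2U)_0=2c(R^-)-s>0$, so $\bF_0$ has positive trace, and hence $\bF_0\ge0$. As $t\to+\infty$, the trace of $t\bF_0-\dot\bF_0$ and its determinant
\[
\det(t\bF_0-\dot\bF_0)=-t\,(\partial_R\det\bF)_0+\det\dot\bF_0
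\]
both tend to $+\infty$. So $t_0\bF_0-\dot\bF_0$ is positive definite for some $t_0$ independent of $\e$. For small $\e$ we have $K\ge t_0$, hence $K\bF_0-\dot\bF_0\ge t_0\bF_0-\dot\bF_0$, and \eqref{wF} gives the claim.
\end{proof}

\section{Spectral stability}\label{secstab}

\subsection{The essential spectrum}\label{secess}
We use the following classical criterion (Palmer \cite{Pa}; for the $L^2$ setting see \cite[Section 3]{Sa} or \cite[Chapter 3]{KP}).

\smallskip
\noindent\emph{Let $\bM(x)$ be a continuous square matrix function whose limits $\bM^\pm$ at $\pm\infty$ exist and have no eigenvalue on the imaginary axis. Then $d/dx-\bM:H^1\to L^2$ is Fredholm. Its index is $n^--n^+$, where $n^\pm$ is the number of eigenvalues of $\bM^\pm$ with positive real part, counted with multiplicity.}
\smallskip

The dispersion relation \eqref{disp} below, and its stability at subsonic states, are known from \cite{LZb}. We include a short argument.

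\begin{lemma}\label{ess}
If $\e$ is small, every $\lambda\in\Omega$ is either an eigenvalue of $\cL$ or a point of its resolvent set.
\end{lemma}

\begin{proof}
Let $d_1,d_2\in L^2$. By \eqref{L}, a pair $(\rho,u)\in\cD$ solves $(\lambda-\cL)(\rho,u)^\top=(d_1,d_2)^\top$ exactly when $Y=(\eta,m,q,j)^\top\in H^1$ solves
\begin{equation}\label{first}
\begin{aligned}
\eta'&=(q-\mu m)/(\nu R),\\
m'&=(sR'-\lambda R)\eta+s(q-\mu m)/\nu+d_1,\\
q'&=R\big(j-(s-U)u+h'\rho\big)+\mu sR'\eta,\\
j'&=\lambda u-d_2,
\end{aligned}
\end{equation}
where $\rho=R\eta$ and $u=m/R-U\eta$. This has the form $Y'=\bM(R,R',\lambda)Y+(0,d_1,0,-d_2)^\top$.

Freeze $R\in[R^+,R^-]$ and $U=s-A/R$, and suppose that $\bM(R,0,\lambda)$ has an eigenvalue $i\xi$ with $\xi\in\R$. Then the eigenvalue equation at the constant state $(R,U)$ has a nonzero solution proportional to $e^{i\xi x}$. With $\Lambda=\lambda-is\xi$, it satisfies
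\[
\Lambda\rho+i\xi m=0,\qquad(\Lambda+\mu\xi^2+2iU\xi)\,m+i\xi(c^2-U^2+\nu\xi^2)\,\rho=0.
\]
Hence
\begin{equation}\label{disp}
\Lambda^2+(\mu\xi^2+2iU\xi)\Lambda+\xi^2(c^2-U^2+\nu\xi^2)=0.
\end{equation}
If $\xi=0$, then $\lambda=0$. If $\xi\ne0$, the product of the two roots $\Lambda$ is real and positive by \eqref{sub}, so their real parts have the same sign. These real parts add up to $-\mu\xi^2$, so $\Re\lambda<0$. In neither case is $\lambda\in\Omega$.

Thus, for $\lambda\in\Omega$, no eigenvalue of $\bM(R,0,\lambda)$ meets the imaginary axis as $R$ moves from $R^-$ to $R^+$. Therefore $n^-=n^+$, and $d/dx-\bM$ is Fredholm of index zero. If $\lambda$ is not an eigenvalue of $\cL$, this operator is injective. It then has a bounded inverse, and so does $\lambda-\cL$.
\end{proof}

\subsection{The energy estimate and the point spectrum}

\begin{lemma}\label{point}
If $\e$ is small, $\cL$ has no eigenvalue in $\Omega$.
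\end{lemma}

\begin{proof}
Let $(\rho,u)\in\cD$ solve the eigenvalue equation with $\lambda\in\Omega$, and let $Z=(\phi,\psi)^\top$ be as in \eqref{int}. Put $\theta=\psi+U\phi/R$. Multiply \eqref{int} on the left by $\omega Z^*\bE$, integrate, and take real parts. Since $\bF$ is symmetric and $Z^*\bE\,(0,1)^\top=R\bar\theta$,
\begin{equation}\label{e1}
(\Re\lambda)\int\omega Z^*\bE Z+\frac12\int Z^*(\omega\bF)'Z=\Re\int\omega\bar\theta\,(q'-\mu sR'\eta).
\end{equation}
With $g=R(U/R)'$ we have $R\theta'=m+g\phi$, and therefore
\[
R(\omega\theta)'=\omega m+r,\qquad r:=\omega g\phi+R\omega'\theta.
\]
The functions $\theta,q,m,r,\eta$ all belong to $H^1$, so two integrations by parts give
\begin{align*}
\int\omega\bar\theta q'&=-\int(\omega\bar m+\bar r)\Big(\frac{\mu m}R+\nu\eta'\Big)\\
&=-\mu\int\frac{\omega|m|^2+m\bar r}{R}+\nu\int\frac\rho R\,\big(\omega\bar m'+\omega'\bar m+\bar r'\big).
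\end{align*}
The first eigenvalue equation is $m'=s\rho'-\lambda\rho$, whence
\[
\Re\int\frac\omega R\,\rho\,\bar m'=-\frac s2\int\Big(\frac\omega R\Big)'|\rho|^2-(\Re\lambda)\int\frac\omega R|\rho|^2.
\]
Inserting the last two formulas into \eqref{e1}, we obtain the identity
\begin{equation}\label{id}
\begin{aligned}
&(\Re\lambda)\int\omega\Big(Z^*\bE Z+\frac\nu R|\rho|^2\Big)
+\int\Big(\frac12Z^*(\omega\bF)'Z+\frac{\nu s}2\Big(\frac\omega R\Big)'|\rho|^2+\frac{\mu\omega}R|m|^2\Big)\\
&\qquad=\Re\int\frac1R\Big(\rho\,\big(\nu\omega'\bar m+\nu\bar r'-\mu s\omega R'\bar\theta\big)-\mu m\bar r\Big).
\end{aligned}
\end{equation}

Set
\[
P=|R'|^{1/2}|Z|,\qquad Q=(K|R'|)^{1/2}|\rho|,\qquad N=\int\big(P^2+Q^2+|m|^2\big).
\]
The first term of \eqref{id} is nonnegative. By Lemma \ref{matrix} and the inequality $(\omega/R)'\ge K|R'|/R$, the second is at least $C^{-1}N$.

It remains to bound the right-hand side. As $U/R$ is a smooth function of $R$, \eqref{Rest} gives $|g|+|g'|\le C|R'|$. Since
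\[
r'=(\omega g)'\phi+(R\omega')'\theta+\omega g\rho+\omega'(m+g\phi),
\]
it follows from \eqref{w} that
\[
|r|\le CK|R'||Z|,\qquad|r'|\le C|R'|\big(|Z|+|\rho|+K|m|\big).
\]
So the integrand on the right of \eqref{id} is bounded in modulus by a constant times
\begin{multline*}
|R'||\rho|\big(|Z|+|\rho|+K|m|\big)+K|R'||m||Z|\\
=K^{-1/2}PQ+K^{-1}Q^2+(K|R'|)^{1/2}Q|m|+K|R'|^{1/2}P|m|.
\end{multline*}
Because $K=\e^{-1/2}$ and $|R'|\le C\e^2$, each of the four coefficients is $O(\e^{1/4})$. Hence $N\le C\e^{1/4}N$, with $C$ independent of $\lambda$. For small $\e$ this forces $N=0$. As $R'$ never vanishes, $Z=0$, and so $(\rho,u)^\top=Z'=0$.
\end{proof}

\begin{theorem}[spectral stability]\label{main}
Let $\gamma\ge1$, $\mu,k>0$, $R^->0$ and $0<s<2c(R^-)$. There is $\bar\e>0$ such that every Lax $2$-shock $(R^\pm,U^\pm,s)$ with $0<R^--R^+<\bar\e$ has a dispersive shock profile, unique up to translation, and this profile is spectrally stable.
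\end{theorem}

\begin{proof}
Proposition \ref{profile} provides the profile. By Lemmas \ref{ess} and \ref{point}, $\Omega$ lies in the resolvent set of $\cL$.
\end{proof}

Since $\kappa(\gamma)\le2$, this contains \cite[Theorem 4.6]{FPZ}. All the constants above, and hence $\bar\e$, can be chosen locally uniformly in $(R^-,s)$.

\begin{remark}[the domain]\label{domain}
The operator $1-\cL$ has a bounded inverse, so $\cL$ is closed. If $d_1\in H^1$, then \eqref{first} gives $m,q\in H^2$ and then $\eta\in H^3$. Thus $1-\cL$ maps $H^3\times H^2\subset\cD$ onto $H^1\times L^2$, which is a dense proper subspace of $L^2\times L^2$. So the restriction of $\cL$ to $H^3\times H^2$ is not itself closed, and its spectrum has to be understood as that of its closure, which is $\cL$.
\end{remark}

\begin{remark}[the range of speeds is optimal]
If $s\ge2c(R^-)$, the Lax inequalities give $U^->s-c(R^-)\ge c(R^-)$. At the left state, the product of the roots of \eqref{disp} is then negative for small $\xi\ne0$. Their real parts add up to $-\mu\xi^2$, so they are nonzero and have opposite signs. This yields a plane wave with $\Re\lambda>0$. Cutting it off smoothly to $[-2n,-n]$ and letting $n\to\infty$ produces approximate eigenfunctions of $\cL$, so $\lambda\in\sigma(\cL)$.
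\end{remark}

\begin{remark}[comparison of the energies]
With $v=R\theta$ we have $R\,Z^*\bE Z=(c^2-U^2)|\phi|^2+|v|^2$. The energy of \cite{FPZ} is therefore the first integral in \eqref{id} with $\omega=R/(c^2-U^2)$. For that weight, the term $\nu(\omega/R)g|\rho|^2$ arising from $r'$ competes with $\frac12\nu s(\omega/R)'|\rho|^2$, and this is the origin of \eqref{old}. With our weight the latter term is larger by a factor of order $\e^{-1/2}$.
\end{remark}

\section{Discussion and open problems}\label{secdisc}

Weak profiles of \eqref{QHD} with $s>0$ are thus spectrally stable exactly when $s<2c(R^-)$. The symmetry $(x,u,s)\mapsto(-x,-u,-s)$ gives the corresponding statement for $1$-shocks with $s<0$. The power law entered only through the smoothness of $h$ and the inequalities $h'>0$ and $(Rc(R))'>0$. The proof therefore applies to every smooth pressure law for which the inviscid system is strictly hyperbolic and genuinely nonlinear in this sense.

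The stability theorem of \cite{FPZa} for linear viscosity has a speed restriction similar to \eqref{old}, and it is natural to ask whether the same weight removes it. We have not addressed nonlinear stability, for which the absence of a spectral gap must be taken into account. Oscillatory profiles, whose stability is supported by the computations in \cite{LZb}, lie outside the method, because the signs in \eqref{id} depend on $R'<0$.

\begin{thebibliography}{99}

\bibitem{FLP} R. Folino, C. Lattanzio and R. G. Plaza, \emph{Existence and spectral stability analysis of viscous-dispersive shock profiles for isentropic compressible fluids of Korteweg type}, arXiv:2507.00374.

\bibitem{FPZa} R. Folino, R. G. Plaza and D. Zhelyazov, \emph{Spectral stability of small-amplitude dispersive shocks in quantum hydrodynamics with viscosity}, Commun. Pure Appl. Anal. \textbf{21} (2022); arXiv:2203.04475.

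\bibitem{FPZ} R. Folino, R. G. Plaza and D. Zhelyazov, \emph{Spectral stability of weak dispersive shock profiles for quantum hydrodynamics with nonlinear viscosity}, J. Differential Equations \textbf{359} (2023); arXiv:2210.16132, whose numbering we use.

\bibitem{Go} J. Goodman, \emph{Nonlinear asymptotic stability of viscous shock profiles for conservation laws}, Arch. Rational Mech. Anal. \textbf{95} (1986), 325--344.

\bibitem{HKKL} S. Han, M.-J. Kang, J. Kim and H. Lee, \emph{Long-time behavior towards viscous-dispersive shock for Navier--Stokes equations of Korteweg type}, arXiv:2402.09751.

\bibitem{Hu} J. Humpherys, \emph{On the shock wave spectrum for isentropic gas dynamics with capillarity}, J. Differential Equations \textbf{246} (2009), 2938--2957.

\bibitem{HZ} J. Humpherys and K. Zumbrun, \emph{Spectral stability of small-amplitude shock profiles for dissipative symmetric hyperbolic--parabolic systems}, Z. Angew. Math. Phys. \textbf{53} (2002), 20--34.

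\bibitem{KV} M.-J. Kang and A. F. Vasseur, \emph{Contraction property for large perturbations of shocks of the barotropic Navier--Stokes system}, J. Eur. Math. Soc. \textbf{23} (2021), 585--638.

\bibitem{KP} T. Kapitula and K. Promislow, \emph{Spectral and Dynamical Stability of Nonlinear Waves}, Applied Mathematical Sciences 185, Springer, New York, 2013.

\bibitem{Kh} I. M. Khalatnikov, \emph{An Introduction to the Theory of Superfluidity}, Addison-Wesley, Redwood City, 1989.

\bibitem{LZa} C. Lattanzio and D. Zhelyazov, \emph{Traveling waves for quantum hydrodynamics with nonlinear viscosity}, J. Math. Anal. Appl. \textbf{493} (2021); arXiv:2004.07222.

\bibitem{LZb} C. Lattanzio and D. Zhelyazov, \emph{Spectral analysis of dispersive shocks for quantum hydrodynamics with nonlinear viscosity}, Math. Models Methods Appl. Sci. \textbf{31} (2021); arXiv:2103.10386.

\bibitem{MN} A. Matsumura and K. Nishihara, \emph{On the stability of travelling wave solutions of a one-dimensional model system for compressible viscous gas}, Japan J. Appl. Math. \textbf{2} (1985), 17--25.

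\bibitem{Pa} K. J. Palmer, \emph{Exponential dichotomies and transversal homoclinic points}, J. Differential Equations \textbf{55} (1984), 225--256.

\bibitem{Sa} B. Sandstede, \emph{Stability of travelling waves}, in Handbook of Dynamical Systems, Vol. 2, North-Holland, Amsterdam, 2002, 983--1055.

\end{thebibliography}

\end{document}
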